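\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\QN}{\mathcal{QN}}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Eh}{\widehat E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title[Quasinormalizers without invariant states]{Quasinormalizers in crossed products\\ without invariant states}
\author{Claude}
\date{Autonomous unpublished manuscript}

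\begin{abstract}
Let a discrete group $G$ act on a $\sigma$-finite von Neumann algebra $M$, leaving a subalgebra $N$ invariant. We compute the von Neumann algebras generated by the one-sided and by the two-sided quasinormalizers of $N\rtimes G$ in $M\rtimes G$, assuming only that this inclusion has a faithful normal conditional expectation. Both are crossed products of explicit subalgebras of $M$. This extends two theorems of Bannon, Cameron, Chifan, Mukherjee, Smith and Wiggins and answers one of their questions. No ergodicity, trace, quasiregularity or invariant state is needed. The remaining hypothesis cannot be dropped: for a certain transitive action, the quasinormalizers of $L(G)$ generate an index $6$ extension of $L(G)$ which is not a crossed product. In the tracial case we also prove that $N\rtimes G\subseteq M\rtimes G$ has the relative Haagerup property exactly when $N\subseteq M$ has it and the extension is compact.
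\end{abstract}
\maketitle

\section{Introduction}

When a discrete group $G$ acts on a von Neumann algebra $M$, the position of $L(G)$ inside $M\rtimes_\alpha G$ records part of the dynamics. More generally, an invariant subalgebra $N\subseteq M$ gives an inclusion $N\rtimes_\alpha G\subseteq M\rtimes_\alpha G$. One expects to recover from it the part of $M$ on which the action is compact relative to $N$.

For an ergodic, measure-preserving action of an abelian group, normalizers suffice. By work of Nielsen \cite{Ni} and Packer \cite{Pa}, the normalizer of $L(G)$ generates the crossed product of the algebra generated by the eigenfunctions. Ioana \cite{Io} extended this to all countable groups by using quasinormalizers \cite{Po}. For an inclusion $B\subseteq A$, an element $x\in A$ is a \emph{one-sided quasinormalizer} if
\[Bx\subseteq y_1B+\dots+y_nB\quad\text{for some }y_1,\dots,y_n\in A,\]
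and a \emph{quasinormalizer} if $x^*$ has this property as well. These elements form an algebra $\QN^{(1)}(B\subseteq A)$ and a $*$-algebra $\QN(B\subseteq A)$. The von Neumann algebras they generate can differ \cite{FGS}.

Bannon, Cameron, Chifan, Mukherjee, Smith and Wiggins \cite{BCC} proved two noncommutative versions of Ioana's theorem. The first treats ergodic actions preserving a faithful normal state. It says that $\QN(L(G)\subseteq M\rtimes_\alpha G)''=M_K\rtimes_\alpha G$, where $M_K$ is generated by the finite-dimensional invariant subspaces of $M$. The second builds on unpublished work of Chifan and Peterson (see \cite{CD,JS}), and treats trace-preserving actions with $\QN(N\subseteq M)''=M$. It says that the one-sided quasinormalizers of $N\rtimes_\alpha G$ generate $\PP_{N,M}\rtimes_\alpha G$, where $\PP_{N,M}$ is the set of elements that are almost periodic relative to $N$. Without quasiregularity, they obtain an upper bound and show that the two-sided algebra is some crossed product when $G$ is i.c.c. They ask whether the one-sided algebra can fail to be a crossed product \cite[end of \S4.2]{BCC}.

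Here we carry out both computations for every inclusion of crossed products that has a faithful normal conditional expectation, and we show that this hypothesis cannot be removed. Section \ref{sec:background} collects preliminaries. Section \ref{sec:example} contains the negative result, Theorem \ref{example}. It gives an i.c.c.\ group $G$ and a subgroup $\Lambda$ such that the quasinormalizers of $L(G)$ in $\ell^\infty(G/\Lambda)\rtimes G$ do not generate a crossed product. This action is ergodic and preserves an infinite trace. So the first theorem of \cite{BCC} fails for general ergodic actions, whatever subalgebra is put in place of $M_K$.

Section \ref{sec:main} contains the main theorem. Call a family $(y_i)$ in $M$ \emph{admissible} if $\sum_iy_iy_i^*$ is bounded and $\sum_i\alpha_{g_i}(y_i^*y_i)$ is bounded for some choice of $g_i\in G$. Every finite family is admissible. Let $\D^{(1)}$ be the set of $x\in M$ for which some admissible family satisfies
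\begin{equation}\label{dyn}
\{a\alpha_g(x):a\in(N)_1,\ g\in G\}\subseteq\Big\{\sum_iy_ic_i:c_i\in N,\ \sum_ic_i^*c_i\leqslant1\Big\},
\end{equation}
where $(N)_1$ is the unit ball. These are the elements that quasinormalize $N$ on one side, uniformly along their orbit. Put $\D=\D^{(1)}\cap(\D^{(1)})^*$.

\begin{thmx}\label{A}
Let $\alpha$ be an action of a discrete group $G$ on a $\sigma$-finite von Neumann algebra $M$, and let $N\subseteq M$ be an invariant von Neumann subalgebra. Suppose that there is a faithful normal conditional expectation of $M\rtimes_\alpha G$ onto $N\rtimes_\alpha G$. Then
\begin{align*}
vN\big(\QN^{(1)}(N\rtimes_\alpha G\subseteq M\rtimes_\alpha G)\big)&=vN(\D^{(1)})\rtimes_\alpha G,\\
\QN(N\rtimes_\alpha G\subseteq M\rtimes_\alpha G)''&=\D''\rtimes_\alpha G.
\end{align*}
\end{thmx}

The algebras may be of any type, and $N$ need not carry an invariant state. In particular, the question of \cite{BCC} has a negative answer, with no assumption on $G$. In the two settings of that paper, the formulas take the following form.

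\begin{thmx}\label{B}
\begin{enumerate}
\item If $\alpha$ preserves a faithful normal state on $M$, then the quasinormalizers and the one-sided quasinormalizers of $L(G)$ both generate $M_K\rtimes_\alpha G$.
\item Suppose that $\alpha$ preserves a faithful normal tracial state on $M$, and let $N\subseteq M$ be any invariant von Neumann subalgebra. Let $\LL$ be the closure of $\QN^{(1)}(N\subseteq M)$ in $L^2(M)$. Then $\PP_{N,M}\cap\QN(N\subseteq M)''$ is a von Neumann algebra, and
\begin{align*}
vN\big(\QN^{(1)}(N\rtimes_\alpha G\subseteq M\rtimes_\alpha G)\big)&=vN(\PP_{N,M}\cap\LL)\rtimes_\alpha G,\\
\QN(N\rtimes_\alpha G\subseteq M\rtimes_\alpha G)''&=\big(\PP_{N,M}\cap\QN(N\subseteq M)''\big)\rtimes_\alpha G.
\end{align*}
\end{enumerate}
\end{thmx}

When $N$ is quasiregular in $M$, both algebras in (2) equal $\PP_{N,M}\rtimes_\alpha G$. Their equality was proved in \cite{BCC} for ergodic actions on abelian $M$. In the absence of an expectation we do not obtain an exact formula, but the inclusions ``$\subseteq$'' of Theorem \ref{A} remain true. They show, for example, that $L(G)$ has no nontrivial one-sided quasinormalizers in the crossed product of a Poisson boundary (Corollary \ref{boundary}).

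Section \ref{sec:haagerup} concerns the relative Haagerup property. The case $N=\mathbb C1$ of the next theorem was proved for ergodic actions in \cite{BCC}, following \cite{Io}.

\begin{thmx}\label{C}
In the setting of Theorem \ref{B}(2), the algebra $M\rtimes_\alpha G$ has property H relative to $N\rtimes_\alpha G$ if and only if $M$ has property H relative to $N$ and the extension $N\subseteq M$ is compact.
\end{thmx}

\begin{rem}
Controlling Fourier coefficients by a finite module basis is the method of \cite{Io,BCC}. The passage from finite-trace bimodules to finite bases goes back to \cite{Po,FGS}. The main additional difficulty is to average over both $\U(N)$ and $G$ when there is no invariant weight. For $\U(N)$ alone, this is the weak relative Dixmier property, proved by Marrakchi \cite{Mar} for expectations and by Isono \cite{Is} for operator-valued weights. We use instead a direct variational argument, Lemma \ref{convex}, which also produces fixed points for $G$.
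\end{rem}

\section{Background and Preliminaries}\label{sec:background}

Throughout, $M$ is $\sigma$-finite, subalgebras are unital, and $G$ is a discrete group of any cardinality. General references are \cite{Ta,Ha}.

\subsection{Extension systems}
Let $N\subseteq M$ be $\alpha$-invariant, and write
\[B=N\rtimes_\alpha G\subseteq A=M\rtimes_\alpha G.\]
Let $E_M:A\to M$ be the canonical expectation. The Fourier coefficients $x_g=E_M(xu_g^*)$ of $x\in A$ satisfy
\begin{equation}\label{fourier}
\begin{gathered}
(xy)_m=\sum_kx_k\alpha_k(y_{k^{-1}m}),\\
E_M(xx^*)=\sum_kx_kx_k^*,\qquad E_M(x^*x)=\sum_k\alpha_{k^{-1}}(x_k^*x_k).
\end{gathered}
\end{equation}
If they all lie in an invariant von Neumann subalgebra $P$, then $x\in P\rtimes_\alpha G$.

\begin{lem}\label{uniform}
If $x\in\QN^{(1)}(B\subseteq A)$, there are $y_1,\dots,y_n\in A$ such that each $bx$, $b\in(B)_1$, has the form $\sum_iy_ic_i$ with $c_i\in B$ and $\sum_ic_i^*c_i\leqslant1$.
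\end{lem}
\begin{proof}
Suppose $Bx\subseteq\sum_iy_iB$, and let $Y:B^n\to A$ send a column $c$ to $\sum_iy_ic_i$. The map $B\to B^n/\ker Y$ induced by $b\mapsto bx$ has closed graph, so it is bounded. Now rescale the $y_i$.
\end{proof}

If $\mathcal E:A\to B$ is a faithful normal conditional expectation, then $E=E_M\circ\mathcal E|_M$ is a faithful normal conditional expectation of $M$ onto $N$ commuting with $\alpha$. Conversely, such an $E$ extends to an expectation $A\to B$ by $E(xu_g)=E(x)u_g$. So the hypothesis of Theorem \ref{A} is the existence of an equivariant $E$. We fix one for the rest of this section.

Fix a faithful normal state $\varphi$ on $N$, and extend it to $A$ as $\varphi\circ E\circ E_M$. Put $\|x\|_\varphi=\varphi(x^*x)^{1/2}$. A von Neumann subalgebra invariant under the modular group of $\varphi$ has a $\varphi$-preserving expectation, by Takesaki's theorem. It is therefore $\|\cdot\|_\varphi$-closed in $A$. The modular group leaves $B$ invariant, so
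\begin{equation}\label{closed}
vN(\QN^{(1)}(B\subseteq A))\ \text{ and }\ \QN(B\subseteq A)''\ \text{ are $\|\cdot\|_\varphi$-closed in $A$.}
\end{equation}

\subsection{The basic construction}
Let $\Omega$ be the cyclic vector of $L^2(M,\varphi)$, let $J$ be the modular conjugation, and let $e$ be the projection onto $\overline{N\Omega}$. Put $M_1=\langle M,e\rangle=(JNJ)'$ and $C=N'\cap M_1$. We use the following standard facts, none of which needs factoriality; see \cite{Ko}, \cite[\S2]{ILP}, \cite[\S2]{HI} and \cite{Ha}.

\begin{enumerate}
\item[(a)] We have $exe=E(x)e$ for $x\in M$, and $eM_1e=Ne$. The projection $e$ has central support $1$, and $eJcJ=ec$ for projections $c\in Z(N)$. The canonical unitary $V_g$ implementing $\alpha_g$ commutes with $e$ and $J$, so $\Ad V_g$ extends $\alpha$ to $M_1$.
\item[(b)] There is a canonical faithful normal semifinite operator-valued weight $\Eh$ from $M_1$ to $M$. It commutes with $\alpha$ and satisfies $\Eh(e)=1$. If $w=we\in M_1$ and $\Eh(ww^*)$ is bounded, then $w=me$ for some $m\in M$ (the push-down lemma).
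\item[(c)] Put $\omega=E\circ\Eh$. For a faithful normal state $\chi$ on $N$, the modular group of $\chi\circ\omega$ leaves $N$ and $C$ invariant. Its restriction to $C$ is independent of $\chi$, and hence commutes with $\alpha$.
\end{enumerate}

Among the invariant normal finite traces on $N$, zero included, choose one, $\tau$, with the largest support $z$. The projection $z$ is central in $B$. The algebra $B(1-z)$ is properly infinite, since a nonzero normal finite trace on it would restrict to an invariant trace on $N(1-z)$.

Put $r=JzJ\in Z(M_1)$. The projection $er=ez$ is finite and has central support $r$. So $M_1r$ has a unique faithful normal semifinite trace $\Tr$ with $\Tr(ae)=\tau(a)$ for $a\in Nz$. We extend it by zero on $M_1(1-r)$. It is $\alpha$-invariant, and
\[\Tr(yey^*)=\tau(E(y^*y)),\qquad y\in M.\]

Normal weights are $w^*$-lower semicontinuous, so bounds on them pass to $w^*$-closed convex hulls. For a normal weight $\psi$, the function $t\mapsto\psi(t^2)$ is also lower semicontinuous on self-adjoint elements. Indeed, $\psi$ is a supremum of normal positive functionals $\rho$, and $\rho(t^2)=\sup_{b=b^*}\rho(bt+tb-b^2)$. This gives the usual averaging principle.

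\begin{lem}\label{average}
Let a group $\Gamma$ of automorphisms of a von Neumann algebra preserve a faithful normal weight $\psi$. If $T\geqslant0$ and $\psi(T)<\infty$, then the $w^*$-closed convex hull of $\Gamma T$ contains a fixed point.
\end{lem}
\begin{proof}
On this hull, $t\mapsto\psi(t^2)$ is finite, lower semicontinuous, strictly convex and invariant. Take its unique minimizer.
\end{proof}

\subsection{Invariant modules of finite rank}
Write $C^G$ for the fixed point algebra of $C$.

\begin{definition}
A projection $p\in C^G$ has \emph{finite rank} if $p=\sum_im_iem_i^*$ for a countable family in $M$ such that $\sum_im_im_i^*$ is bounded and $m_iz=0$ for all but finitely many $i$. For such $p$ and $a\in A$, put
\[\theta_p(a)=\sum_im_iE(m_i^*a),\qquad\theta_p^\sharp(a)=\theta_p(a^*)^*.\]
\end{definition}

The terminology is explained by the next lemma.

\begin{lem}\label{theta}
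The maps $\theta_p$ and $\theta_p^\sharp$ are normal, completely bounded $B$-bimodule maps on $A$ which preserve $M$. We have $\theta_p(x)\Omega=px\Omega$ for $x\in M$. Moreover, $\theta_p(A)\subseteq a_1B+\dots+a_nB$ for some $a_1,\dots,a_n\in A$.
\end{lem}
\begin{proof}
Normality and complete boundedness follow from boundedness of the row $(m_i)$. For $x\in M$ we have $\theta_p(x)\in M$ and $\theta_p(x)e=pxe$. As $p\in C^G$, the restriction of $\theta_p$ to $M$ is left $N$-linear and commutes with $\alpha$. Since $\theta_p$ is normal and right $B$-linear, it is a $B$-bimodule map. The same then holds for $\theta_p^\sharp$.

Choose $v_i\in B(1-z)$ with $v_i^*v_j=\delta_{ij}(1-z)$, and put $y=\sum_im_iv_i^*\in A$. Then
\[\theta_p(a)=\sum_im_iz\,E(m_i^*a)+y\sum_iv_iE(m_i^*a),\]
and the first sum is finite.
\end{proof}

Finally, let
\[\T=\{t\in C^G_+:\varphi(\omega(t))<\infty,\ \Tr(t)<\infty\},\]
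and let $f\in C^G$ be the supremum of the supports of the elements of $\T$.

\begin{lem}\label{support}
\begin{enumerate}
\item The projection $f$ is a strong limit of finite rank projections, and it dominates all of them.
\item Put $k=(1-f)(1-r)$. If $t\geqslant0$ and $\omega(t)$ is bounded, then $\omega(ktk)$ is bounded.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $t\in\T$. The element $\Eh(t)$ of the extended positive part of $M$ is invariant under $\U(N)$ and $G$, and $\varphi$ is finite on it. Its spectral projections $q_n$ for $[0,n]$ therefore lie in $(N'\cap M)^G$ and increase to $1$. Now $q_ntq_n\in\T$, $\Eh(q_ntq_n)\leqslant n$, and $q_ntq_n\to t$ strongly. So $f$ is also the supremum of the supports of those $t\in\T$ with $\Eh(t)$ bounded. In particular, $f$ does not depend on $\varphi$.

These supports are upward directed. Each is an increasing limit of spectral projections $p\in\T$ with $\Eh(p)$ bounded, so it suffices to approximate such a $p$.

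Let $d$ be the center-valued trace on $M_1r$ normalized by $d(er)=r$. Then $d(pr)$ is invariant, and it is finite almost everywhere because $\Tr(p)<\infty$. Its spectral projections $r_n$ for $[0,n]$ are invariant, central, and increase to $r$. By comparison theory, $pr_n$ is a sum of $n$ projections subequivalent to $e$, and $p(1-r)$ is a sum of projections subequivalent to $e$. Hence
\[p_n:=p(r_n+1-r)=\sum_iw_iw_i^*,\]
where $w_i=w_ie$, and $w_ir=0$ for all but $n$ indices. By (b), $w_i=m_ie$ with $m_i\in M$, and $\sum_im_im_i^*=\Eh(p_n)$ is bounded. Only countably many $m_i$ are nonzero, since $\varphi$ is faithful. As $m_ize=w_ir$, the projection $p_n$ has finite rank, and $p_n\to p$. Conversely, every finite rank projection belongs to $\T$.

(2) Let $\chi$ be a faithful normal state on $N$. By the first paragraph, $f(1-r)$ is the supremum of the supports of the $t\in C^G_+(1-r)$ with $\chi(\omega(t))<\infty$. By (c), this set is invariant under the modular group of $\chi\circ\omega$. So $k$ lies in the centralizer of $\chi\circ\omega$, which gives $\chi(\omega(ktk))\leqslant\chi(\omega(t))\leqslant\|\omega(t)\|$. Every normal state is dominated by twice a faithful one, so $\omega(ktk)$ is bounded.
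\end{proof}

\section{Quasinormalizers of $L(G)$ for a transitive action}\label{sec:example}

We first show that some hypothesis is needed in Theorem \ref{A}, even when $N=\mathbb C1$. Chifan and Flood \cite{CF} used a wreath product of $\Z/3$ to construct an intermediate subalgebra which is not a crossed product, for a probability measure-preserving action. By Theorem \ref{B}, the quasinormalizing algebra of $L(G)$ cannot be such an example. For infinite measures it can.

\begin{thm}\label{example}
There are a countable, locally finite, i.c.c.\ group $G$ and a subgroup $\Lambda$ with the following property. The normalizers, the quasinormalizers and the one-sided quasinormalizers of $L(G)$ in $A=\ell^\infty(G/\Lambda)\rtimes G$ generate the same von Neumann algebra. This algebra contains $L(G)$ with index $6$, and is not of the form $P\rtimes G$ for an invariant subalgebra $P\subseteq\ell^\infty(G/\Lambda)$.
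\end{thm}

Let $I$ be the set of finitely supported binary sequences. Let $\Lambda=\bigcup_n\operatorname{Sym}(\{0,1\}^n)$, where the $n$th group acts on $I$ through the first $n$ coordinates. This group is locally finite and $m$-transitive for every $m$. Each of its nontrivial elements moves infinitely many points. Put
\[G=\Big(\bigoplus_I\Z/3\Big)\rtimes\Lambda.\]

Let $\rho$ be the right regular representation. Write $R(K)=\rho(K)''$ for a subgroup $K$, and $R=R(G)=L(G)'$, with trace $\operatorname{tr}$. We realize $A$ on $\ell^2(G)$ as the basic construction $R(\Lambda)'$. The invariant subalgebras of $\ell^\infty(G/\Lambda)$ are the $\ell^\infty(G/K)$ with $\Lambda\subseteq K\subseteq G$, and their crossed products are the algebras $R(K)'$.

By the Fourier transform, $R=L^\infty(\Xi,\mu)\rtimes\Lambda$, where $\Xi=(\Z/3)^I$ and $\mu$ is the uniform product measure. For finite $F\subseteq I$, let $D_F$ be the algebra of functions of the coordinates in $F$, with minimal projections $q_a$, $a\in(\Z/3)^F$. Let $\Lambda_F$ be the pointwise stabilizer of $F$.

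\begin{proof}[Proof of Theorem \ref{example}]
\textbf{Step 1.} \emph{$R(\Lambda_F)'\cap R=D_F$. In particular, $R(\Lambda)'\cap R=\mathbb C1$ and $G$ is i.c.c.}

It suffices to show that every $g\notin\bigoplus_F\Z/3$ has infinitely many $\Lambda_F$-conjugates. If $g$ has image $\lambda\neq1$ in $\Lambda$, choose $i$ such that $i$ and $\lambda(i)$ are distinct and outside $F$. Conjugating by $\Lambda_{F\cup\{i\}}$, we can make $\lambda(i)$ any point outside $F\cup\{i\}$. If $\lambda=1$, move a point of the support of $g$ that lies outside $F$.

\medskip\noindent\textbf{Step 2.} \emph{Some normalizers.}

The symmetric group $S_3$ of the set $\Z/3$ acts diagonally on $\Xi$, preserving $\mu$ and commuting with $\Lambda$. So it acts on $R$, fixing $R(\Lambda)$ pointwise. This action is outer by Step 1. Its implementing unitaries on $\ell^2(G)=L^2(R)$ lie in $A$ and normalize $L(G)$. Together with $L(G)$ they generate $(R^{S_3})'$, which contains $L(G)$ with index $6$.

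For $c=\delta_i-\delta_j\in\bigoplus_I\Z/3$ with $i\neq j$, the element $\rho_c+\rho_{-c}$ is the function $3\cdot1_{\{\xi_i=\xi_j\}}-1$. It lies in $R^{S_3}$, while $\rho_c$ does not. Hence $R^{S_3}$ is not of the form $R(K)$. It remains to prove that every $x\in\QN^{(1)}(L(G)\subseteq A)$ commutes with $R^{S_3}$.

\medskip\noindent\textbf{Step 3.} \emph{An exchangeable measure associated to $x$.}

By Lemma \ref{uniform}, $u_gx=Yc(g)$, where $Y$ is a row of length $n$ over $A$ and the $c(g)$ are contractive columns over $L(G)$. Take a left-invariant mean $\mathfrak m$ on $G$, and put
\[s=\int c(g)c(g)^*\,d\mathfrak m(g)\in\mathbb M_n(L(G)),\qquad W=Ys^{1/2}.\]
Let $R$ act diagonally on $\ell^2(G)^n$, so that it commutes with $s$. For $d\in R$,
\[\Psi(d):=WdW^*=\int u_gx\,d\,x^*u_g^*\,d\mathfrak m(g).\]
The right side commutes with $L(G)$, so $\Psi$ is a normal completely positive map from $R$ to $R$. It is $R(\Lambda)$-bimodular because the entries of $W$ lie in $A$.

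The numbers $\nu_F(a,b)=\operatorname{tr}(q_a\Psi(q_b))$ are nonnegative and consistent as $F$ varies. They define a finite measure $\nu$ on $\Xi\times\Xi=(\Z/3\times\Z/3)^I$. This measure is $\Lambda$-invariant, hence exchangeable. By Step 1, $\Psi(1)$ is a scalar and $\operatorname{tr}\circ\Psi$ is a multiple of $\operatorname{tr}$. So both marginals of $\nu$ are multiples of $\mu$.

\medskip\noindent\textbf{Step 4.} \emph{$\nu$ is carried by the pairs $(\xi,\gamma\xi)$ with $\gamma\in S_3$.}

Fix $F$, and put $\eta_{ab}=q_bW^*q_a\delta_1\in\ell^2(G)^n$. The normal functional
\[d\longmapsto\langle d\eta_{ab},\eta_{a'b'}\rangle=\operatorname{tr}\big(q_{a'}\Psi(q_{b'}dq_b)q_a\big)\]
on $R$ is invariant under conjugation by $\Lambda_F$. By Step 1 it factors through the trace-preserving expectation onto $D_F$. Evaluating it on $D_F$ gives
\[\langle d\eta_{ab},\eta_{a'b'}\rangle=\delta_{aa'}\delta_{bb'}\,\nu_F(a,b)\,3^{|F|}\operatorname{tr}(dq_b),\qquad d\in R.\]
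So the pairs with $\nu_F(a,b)>0$ give mutually orthogonal $R$-submodules of $\ell^2(G)^n$, each of dimension $3^{-|F|}$. There are thus at most $n3^{|F|}$ such pairs.

By de Finetti's theorem, $\nu$ is a mixture of product measures $\pi^{\otimes I}$, where $\pi$ is a probability measure on $\Z/3\times\Z/3$. Almost every $\pi$ has at most three atoms, for otherwise $\nu_F$ would have at least $4^{|F|}$ atoms for every $F$. By uniqueness of the de Finetti decomposition of $\mu$, almost every $\pi$ has uniform marginals. Such a $\pi$ is carried by the graph of a permutation.

\medskip\noindent\textbf{Step 5.} \emph{$x$ commutes with $R^{S_3}$.}

Let $q\in D_F$ be an $S_3$-invariant projection. By Step 4, $\operatorname{tr}((1-q)\Psi(q))=0$, so $(1-q)Wq=0$. Put $x'=(1-q)xq$ and $Y'=(1-q)Yq$, and let $p$ be the support of $s$. Then $u_gx'=Y'c(g)$ and $Y'p=0$. Also $\int\|(1-p)c(g)\|_2^2\,d\mathfrak m(g)=0$. For $d\in R$ and $g\in G$,
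\[\|x'd\delta_1\|=\|Y'(1-p)c(g)d\delta_1\|\leqslant\|Y'\|\,\|d\|\,\|(1-p)c(g)\|_2.\]
Taking the infimum over $g$ gives $x'=0$. The same applies to $1-q$, so $x$ commutes with $q$. These projections and $R(\Lambda)$ generate $R^{S_3}$, which completes the proof.
\end{proof}

\begin{rem}
Discreteness of $G$ is also needed. For $G=\mathbb R\rtimes\mathbb R^\times$, the algebra $L(G)$ is a type I factor, so it is regular in every crossed product. On the other hand, the Gaussian action of the regular representation is mixing, and has $M_K=\mathbb C1$.
\end{rem}

\section{Quasinormalizers in Crossed Products and Compactness}\label{sec:main}

This section proves Theorems \ref{A} and \ref{B}. We begin with the upper bound, which holds for arbitrary actions. We then show that elements of $\D^{(1)}$ can be approximated from invariant modules of finite rank, which gives the lower bound.

\subsection{Fourier coefficients of quasinormalizers}
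No expectation is assumed in this subsection. The set $\D^{(1)}$ is an invariant $N$-bimodule containing $N$. It is preserved by every normal, completely bounded $N$-bimodule map $\Theta:M\to M$ commuting with $\alpha$. Indeed, if $(y_i)$ is admissible and satisfies \eqref{dyn} for $x$, then $(\Theta(y_i))$ is admissible and satisfies \eqref{dyn} for $\Theta(x)$.

\begin{prop}\label{upper}
The Fourier coefficients of an element of $\QN^{(1)}(B\subseteq A)$ lie in $\D^{(1)}$. Those of an element of $\QN(B\subseteq A)$ lie in $\D$.
\end{prop}
\begin{proof}
Let $x\in\QN^{(1)}(B\subseteq A)$, and take $y_1,\dots,y_n$ from Lemma \ref{uniform}. By \eqref{fourier}, their Fourier coefficients $(y_{i,k})_{i\leqslant n,\,k\in G}$ form an admissible family. Given $a\in(N)_1$ and $g\in G$, write $au_gx=\sum_iy_ic_i$ with $\sum_ic_i^*c_i\leqslant1$. Comparing coefficients at $m=gh$ gives
\[a\alpha_g(x_h)=\sum_{i,k}y_{i,k}\,\alpha_k(c_{i,k^{-1}m}).\]
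Moreover,
\[\sum_{i,k}\alpha_k(c_{i,k^{-1}m}^*c_{i,k^{-1}m})=\alpha_m\Big(E_M\Big(\sum_ic_i^*c_i\Big)\Big)\leqslant1.\]
So $x_h\in\D^{(1)}$. The second assertion follows because $x_h^*=\alpha_h((x^*)_{h^{-1}})$.
\end{proof}

A nonsingular action is \emph{metrically ergodic} if every equivariant measurable map to a separable metric space with an isometric action is essentially constant. The Poisson boundary of a generating probability measure has this property \cite[\S2]{BF}.

\begin{cor}\label{boundary}
If $G$ is countable and $G\curvearrowright(X,\mu)$ is metrically ergodic, then $\QN^{(1)}(L(G)\subseteq L^\infty(X)\rtimes G)=L(G)$.
\end{cor}
\begin{proof}
Let $x\in\D^{(1)}$, with a countable admissible family $(y_i)$. By \eqref{dyn}, there is a contraction $L:\ell^2\to\ell^\infty(G)$ such that $(x(g^{-1}\xi))_{g}=L((y_i(\xi))_i)$ for almost every $\xi\in X$. This defines an equivariant measurable map from $X$ to a separable invariant subspace of $\ell^\infty(G)$. So $x$ is constant, and Proposition \ref{upper} applies.
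\end{proof}

\subsection{Averaging without an invariant state}
From now on we assume that $E$ exists, and use the notation of Section \ref{sec:background}. A set $S\subseteq M_1$ is \emph{$N$-convex} if $\sum_{j=1}^nb_j^*s_jb_j\in S$ whenever $s_j\in S$, $b_j\in N$ and $\sum_jb_j^*b_j=1$ (see \cite{Mag}). If $S$ is bounded and $w^*$-closed, then countable sums are also allowed. To see this, replace the tail by $b^*sb$, where $b=(\sum_{j>n}b_j^*b_j)^{1/2}$ and $s\in S$, and let $n\to\infty$.

\begin{lem}\label{convex}
Let $S$ be a nonempty, $w^*$-closed, $N$-convex set of positive contractions in $M_1$. Assume one of the following.
\begin{enumerate}
\item[(i)] $\sup_{s\in S}\|\omega(s)\|<\infty$. In this case put $F(s)=\omega(s^2)$.
\item[(ii)] $S$ has an upper bound $t\in M_1$ with $\omega(t)$ bounded. In this case put $F(s)=\omega(s^2)-2\omega(s)$.
\end{enumerate}
Then there is a unique $s_0\in S$ with $F(s_0)\leqslant F(s)$ for all $s\in S$. It lies in $C$, and it lies in $C^G$ if $S$ is $\alpha$-invariant.
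\end{lem}
\begin{proof}
The map $F:S\to N$ is bounded in norm, say by $\kappa$. For $\chi\in N_*^+$, the function $\chi\circ F$ is $w^*$-lower semicontinuous. In case (ii) this uses that $\chi\circ\omega$ is continuous on $S$, which holds because $\chi(\omega(s))$ and $\chi(\omega(t-s))$ are both lower semicontinuous in $s$. The Schwarz inequality and normality of $\omega$ give
\begin{equation}\label{jensen}
F\Big(\sum_jb_j^*s_jb_j\Big)\leqslant\sum_jb_j^*F(s_j)b_j
\end{equation}
for countable $N$-convex combinations.

Consider the pairs $(s,c)$ with $s\in S$, $c=c^*\in Z(N)$, $\|c\|\leqslant\kappa$ and $F(s)\leqslant c$. They form a nonempty compact set. Choose one, $(s_0,c)$, for which $\varphi(c)$ is minimal. We claim that
\begin{equation}\label{least}
F(s)\geqslant c\quad\text{for all }s\in S.
\end{equation}
Otherwise there are $s\in S$, $\varepsilon>0$ and a nonzero projection $p\in N$ with $pF(s)p\leqslant(c-\varepsilon)p$. Let $q$ be the central support of $p$ in $N$. Choose countably many partial isometries $b_j=pb_j\in N$ with $\sum_jb_j^*b_j=q$. Then
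\[s'=\sum_jb_j^*sb_j+(1-q)s_0(1-q)\in S,\]
and \eqref{jensen} gives $-\kappa\leqslant F(s')\leqslant c-\varepsilon q$. The pair $(s',c-\varepsilon q)$ contradicts minimality, so \eqref{least} holds.

Thus $F(s_0)=c$ is the least value of $F$. If also $F(s_1)=c$, then
\[c\leqslant F\Big(\frac{s_0+s_1}2\Big)=c-\frac14\omega\big((s_0-s_1)^2\big),\]
so $s_1=s_0$. Finally, $F$ commutes with $\Ad u$ for $u\in\U(N)$, and with each $\alpha_g$ when $S$ is invariant. By uniqueness, these automorphisms fix $s_0$.
\end{proof}

\begin{prop}\label{fixed}
If $x\in\D^{(1)}$, then $fxe=xe$. Consequently, $x$ is a $\|\cdot\|_\varphi$-limit of elements $\theta_p(x)$, where $p$ has finite rank.
\end{prop}
\begin{proof}
Let $(y_i)$ be an admissible family satisfying \eqref{dyn}. Put $T=\sum_iy_iey_i^*$ and $\mathcal S=\{\alpha_g(xex^*):g\in G\}$. After scaling, $T\leqslant1$. By \eqref{dyn},
\begin{equation}\label{dominate}
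asa^*\leqslant T\qquad(a\in(N)_1,\ s\in\mathcal S).
\end{equation}
By admissibility and invariance of $\tau$, the element $\omega(T)=E(\sum_iy_iy_i^*)$ is bounded and
\[\Tr(T)=\sum_i\tau\big(E(\alpha_{g_i}(y_i^*y_i))\big)<\infty.\]

\medskip\noindent\textbf{Step 1.} \emph{$(1-f)rxe=0$.}

Apply Lemma \ref{average} to $Tr\in M_1r$, the trace $\Tr$, and the group of automorphisms $\Ad u\circ\alpha_g$ with $u\in\U(N)$ and $g\in G$. The resulting fixed point $t$ belongs to $\T$. By \eqref{dominate}, every element of the orbit of $Tr$ dominates $rxex^*$. Hence so does $t$, which proves Step 1.

\medskip\noindent\textbf{Step 2.} \emph{We may assume that there is a positive contraction $t_0\in C$, with $\omega(t_0)$ bounded, which dominates $\mathcal S$.}

This also follows from \cite[Theorem A]{Is}; we give a direct proof. Let $h$ be the largest finite central projection of $N$, which is invariant. It suffices to prove the proposition for $hx$ and $(1-h)x$ separately. So we may assume that $x$ and the $y_i$ all lie in $hM$, or all lie in $(1-h)M$.

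In the first case, take a faithful normal finite trace $\chi$ on $Nh$. Apply Lemma \ref{average} to $T\in hM_1h$, the weight $\chi\circ\omega$ and the group $\Ad\U(Nh)$. By \eqref{dominate}, the fixed point dominates $\mathcal S$.

In the second case, choose a unital copy $Q$ of $\mathbf B(\ell^2)$ in $N(1-h)$. It is generated by an amenable group of unitaries. Averaging $T$ over this group gives a positive contraction $T'$ which commutes with $Q$, still satisfies \eqref{dominate}, and has $\|\omega(T')\|\leqslant\|\omega(T)\|$. Choose $v_j\in Q$ with $v_i^*v_j=\delta_{ij}(1-h)$. Given $b_1,\dots,b_n\in N$ with $\sum_jb_j^*b_j=1$, put $w=\sum_jv_jb_j$. Then $w^*w=1-h$, so for $s\in\mathcal S$,
\[s=w^*(wsw^*)w\leqslant w^*T'w=\sum_jb_j^*T'b_j.\]
Thus every element of the $w^*$-closed $N$-convex hull of $T'$ dominates $\mathcal S$. By Lemma \ref{convex}(i), this hull contains an element $t_0\in C$.

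\medskip\noindent\textbf{Step 3.} \emph{$kxe=0$, where $k=(1-f)(1-r)$.}

Let
\[S=\{s\in M_1:s\geqslant0\text{ and }\alpha_g(s)\leqslant kt_0k\text{ for all }g\in G\}.\]
This set is $w^*$-closed and $\alpha$-invariant. It is $N$-convex because $kt_0k$ commutes with $N$. It contains $kxex^*k$ by Step 2. By Lemma \ref{support}(2), $\omega(kt_0k)$ is bounded, so Lemma \ref{convex}(ii) gives a minimizer $s_0\in S\cap C^G$.

Now $\omega(s_0)$ is bounded and $s_0r=0$, so $s_0\in\T$ and $s_0=fs_0$. But also $s_0=ks_0$, and hence $s_0=0$. For every $s\in S$ it follows that
\[0=F(s_0)\leqslant F(s)\leqslant-\omega(s).\]
So $S=\{0\}$, which proves Step 3.

\medskip
Steps 1 and 3 give $fxe=xe$. The last assertion follows from Lemmas \ref{theta} and \ref{support}(1).
\end{proof}

\subsection{The quasinormalizing algebras}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{upper} gives the inclusions ``$\subseteq$''. Since the $u_g$ lie in $B$, it remains to prove that
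\[\D^{(1)}\subseteq vN(\QN^{(1)}(B\subseteq A))\quad\text{and}\quad\D\subseteq\QN(B\subseteq A)''.\]

Let $p$ have finite rank, with $\theta_p(A)\subseteq\sum_{i=1}^na_iB$. For $a\in A$ we have $B\theta_p(a)=\theta_p(Ba)\subseteq\sum_ia_iB$. So $\theta_p(A)\subseteq\QN^{(1)}(B\subseteq A)$. The first inclusion now follows from Proposition \ref{fixed} and \eqref{closed}.

Let $q$ also have finite rank, and let $a\in A$. The element $w=\theta_q(\theta_p(a)^*)$ is a one-sided quasinormalizer, by the previous paragraph. So is its adjoint, because
\[Bw^*=\theta_q^\sharp(\theta_p(Ba))\subseteq\sum_{i=1}^n\theta_q^\sharp(a_i)B.\]
Hence $w\in\QN(B\subseteq A)$.

Now let $x\in\D$, and put $y=\theta_p(x)^*=\theta_p^\sharp(x^*)$. As $\theta_p^\sharp$ preserves $\D^{(1)}$, we have $y\in\D^{(1)}$. By Proposition \ref{fixed}, $y$ is a $\|\cdot\|_\varphi$-limit of quasinormalizers $\theta_q(y)$. So $y\in\QN(B\subseteq A)''$ by \eqref{closed}, and therefore $\theta_p(x)=y^*\in\QN(B\subseteq A)''$. A second application of Proposition \ref{fixed} and \eqref{closed} gives $x\in\QN(B\subseteq A)''$.
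\end{proof}

Suppose that $z=1$, that is, $N$ has a faithful invariant trace. Then a finite rank projection $p$ involves only finitely many $m_i$. For $x\in M$, the formula $a\alpha_g(\theta_p(x))=\sum_im_iE(m_i^*a\alpha_g(x))$ shows that $\theta_p(x)$ satisfies \eqref{dyn} with a finite family. As in the preceding proof,
\begin{equation}\label{finite}
\begin{gathered}
\theta_p(x)\in\D^{(1)}\cap\QN^{(1)}(N\subseteq M),\\
\theta_q^\sharp(\theta_p(x))\in\D\cap\QN(N\subseteq M),
\end{gathered}
\end{equation}
again with finite families.

\begin{proof}[Proof of Theorem \ref{B}(1)]
Here $N=\mathbb C1$, $E$ is the invariant state, and $z=1$. Each $\theta_p(M)$ is a finite-dimensional invariant subspace. The modular group commutes with $\alpha$, so it preserves $M_K$, and $M_K$ is $\|\cdot\|_\varphi$-closed. Proposition \ref{fixed} gives $\D^{(1)}\subseteq M_K$. Conversely, every finite-dimensional invariant subspace is contained in $\D$. Now apply Theorem \ref{A}.
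\end{proof}

\begin{rem}
If $N$ is properly infinite or has a faithful invariant trace, then allowing only finite families in \eqref{dyn} gives the same two von Neumann algebras. In the first case, replace $(y_i)$ by the single element $\sum_iy_iv_i^*$, where the $v_i\in N$ are isometries with orthogonal ranges. In the second, take $\varphi=\tau\circ E$. Its modular group fixes $N$ and commutes with $\alpha$, so the algebras defined by finite families are $\|\cdot\|_\varphi$-closed. The proof of Theorem \ref{A} then applies, by \eqref{finite}.

In general infinite families are needed. Let $V$ be the vertex set of the regular tree of countably infinite degree, and let $G$ be the stabilizer of an end. Take $N=\ell^\infty(V)\subseteq M=\mathbf B(\ell^2(V))$. Let $v^+$ be the neighbor of $v$ towards the end. The matrix units $(e_{v,v^+})_{v\in V}$ form an admissible family, since $G$ is transitive. So they lie in $\D^{(1)}$, and $vN(\D^{(1)})=M$. Suppose instead that $x$ satisfies \eqref{dyn} with a finite family, and has a nonzero $(v,w)$ entry. Then $\sum_i|(y_i)_{gv,gw}|^2\geqslant|x_{v,w}|^2$ for all $g$. The orbits $G_vw$ and $G_wv$ must therefore be finite, which forces $v=w$. So finite families give only $N$.
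\end{rem}

The next corollary extends the description of the Furstenberg--Zimmer tower by iterated quasinormalizers \cite{CD,BCC}.

\begin{cor}
Under the hypothesis of Theorem \ref{A}, put $B_0=B$ and $B_{\beta+1}=\QN(B_\beta\subseteq A)''$. At a limit ordinal, take the algebra generated by the preceding ones. Then $B_\beta=Q_\beta\rtimes_\alpha G$ for an increasing family of invariant subalgebras $Q_\beta\subseteq M$. The same holds for one-sided quasinormalizers.
\end{cor}
\begin{proof}
By induction, each $B_\beta$ is invariant under the modular group of $\varphi$, so it has an expectation. Theorem \ref{A} therefore applies at every successor stage. The limit stages are immediate.
\end{proof}

\subsection{Relatively almost periodic elements}
Assume now that $\varphi=\tau$ is an invariant trace on $M$. Then $r=1$ and $\varphi\circ\omega=\Tr$. Also $JC^GJ=C^G$, and $\theta_p^\sharp$ acts on $L^2(M)$ as $JpJ$.

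Following \cite{BCC}, a vector $\xi\in L^2(M)$ is \emph{almost periodic relative to $N$} if for every $\varepsilon>0$ there are $\eta_1,\dots,\eta_n\in L^2(M)$ and uniformly bounded elements $\kappa(g,j)\in N$ such that
\[\Big\|V_g\xi-\sum_j\eta_j\kappa(g,j)\Big\|_2<\varepsilon\qquad(g\in G).\]
These vectors form a closed subspace $\K$, and $\PP_{N,M}=M\cap\K$. The extension is \emph{compact} if $\K=L^2(M)$. The following is a bimodule version of the description of compact extensions by finitely generated invariant modules in \cite{JS}.

\begin{prop}\label{ap}
We have $\K\cap\LL=fL^2(M)$. If $\xi\in\K$ lies in the closure of $\QN(N\subseteq M)$, then also $JfJ\xi=\xi$.
\end{prop}
\begin{proof}
For $p$ of finite rank, \eqref{finite} gives $\theta_p(M)\subseteq\K\cap\LL$, since the families are finite. So $fL^2(M)\subseteq\K\cap\LL$.

Let $\mathcal Q$ be either $\QN^{(1)}(N\subseteq M)$ or $\QN(N\subseteq M)$. Let $\xi\in\K\cap\overline{\mathcal Q}$ and $\varepsilon>0$. The space $\overline{\mathcal Q}$ is an invariant right $N$-module, so we may project the $\eta_j$ onto it. As the $\kappa(g,j)$ are uniformly bounded, we may then take $\eta_j\in\mathcal Q$.

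Let $p\in C$ be the projection onto the closed span of the sets $N\eta_jN$. Then $\Tr(p)<\infty$, and in the two-sided case also $\Tr(JpJ)<\infty$. Moreover, $\langle(1-\alpha_g(p))\xi,\xi\rangle\leqslant\varepsilon^2$ for all $g$. Lemma \ref{average} gives a contraction $t\in\T$ in the closed convex hull of the orbit of $p$. Since $t\leqslant f$,
\[\|(1-f)\xi\|_2^2\leqslant\langle(1-t)\xi,\xi\rangle\leqslant\varepsilon^2.\]
In the two-sided case $JtJ\in\T$ as well. So $t\leqslant JfJ$, and the same estimate holds for $JfJ$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
By Propositions \ref{fixed} and \ref{ap}, $\D^{(1)}\subseteq\PP_{N,M}\cap\LL$. By \eqref{finite}, $\D^{(1)}$ is $\|\cdot\|_2$-dense in $fL^2(M)=\K\cap\LL$. So $\D^{(1)}$ and $\PP_{N,M}\cap\LL$ generate the same von Neumann algebra, and Theorem \ref{A} gives the first formula.

Put $P=\PP_{N,M}\cap\QN(N\subseteq M)''$, and let $X$ be the set of $x\in M$ fixed by both $f$ and $JfJ$. Both sets are $\|\cdot\|_2$-closed in $M$, and $P\subseteq X$ by Proposition \ref{ap}. Each $x\in X$ is a $\|\cdot\|_2$-limit of elements $\theta_p^\sharp(\theta_p(x))$, by Lemma \ref{support}(1). These lie in $\D\cap P$ by \eqref{finite}. Hence $X=P\subseteq\D''$.

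Conversely, $\D\subseteq X$ by Proposition \ref{fixed}. The $*$-algebra $\QN(B\subseteq A)$ is $\|\cdot\|_2$-dense in $\D''\rtimes_\alpha G$, and $E_M$ maps it into $\D$. So $\D$ is $\|\cdot\|_2$-dense in $\D''$, and $\D''\subseteq X$. Thus $P=\D''$, which gives the second formula.
\end{proof}

\section{Approximation properties of the inclusion $N\rtimes_\alpha G\subseteq M\rtimes_\alpha G$}\label{sec:haagerup}

We remain in the tracial setting. Let $\mathcal J$ be the norm closure of the ideal $\{T\in M_1:\Tr(T^*T)<\infty\}$. Equivalently, $T\in\mathcal J$ if the spectral projections of $|T|$ away from zero have finite trace.

Recall from \cite{Po} that $M$ has \emph{property H relative to $N$} if there is a net of normal, completely positive $N$-bimodule maps $\phi_\lambda$ on $M$ with the following properties: $\tau\circ\phi_\lambda\leqslant\tau$; $\phi_\lambda\to\mathrm{id}$ pointwise in $\|\cdot\|_2$; and the induced operators $T_{\phi_\lambda}\in C$ lie in $\mathcal J$. We may assume that $\phi_\lambda(1)\leqslant1$, so that $\|T_{\phi_\lambda}\|\leqslant1$. To arrange this, replace $\phi_\lambda$ by $a_\lambda\phi_\lambda(\cdot)a_\lambda$, where $a_\lambda=\max(1,\phi_\lambda(1))^{-1/2}\in N'\cap M$.

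On $L^2(A)=L^2(M)\otimes\ell^2(G)$, the algebra $M$ acts on the first factor, $u_g$ acts as $V_g\otimes\lambda_g$, and $e_B=e\otimes1$. Hence $\langle A,e_B\rangle=M_1\rtimes_\alpha G$, with canonical trace $\Tr\circ E_{M_1}$.

The proof below averages completely positive maps over the action. For compact actions with $N=\mathbb C1$, this was done in \cite{Jo,BCC} by integrating over a compact group. The relative case uses invariant projections of finite trace instead.

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $(\Phi_\lambda)$ witnesses property H for $B\subseteq A$. Put $\phi_\lambda=E_M\circ\Phi_\lambda|_M$. These maps are normal, completely positive, subtracial and $N$-bimodular. They commute with $\alpha$ and converge to the identity. Also $T_{\phi_\lambda}=E_{M_1}(T_{\Phi_\lambda})$, which lies in $\mathcal J$ because $E_{M_1}$ preserves the trace. So $M$ has property H relative to $N$. Since $T_{\phi_\lambda}\in C^G\cap\mathcal J$, its range is contained in $fL^2(M)$. Hence $f=1$, and the extension is compact by Proposition \ref{ap}.

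Conversely, suppose that the extension is compact and that subunital maps $(\phi_\lambda)$ witness property H for $N\subseteq M$. The preceding argument, applied to the trivial group, gives $\LL=L^2(M)$. So $f=1$ by Proposition \ref{ap}.

By the mean ergodic theorem, there is a net $(\beta_j)$ of convex combinations of the $\alpha_g$ which converges strongly on $L^2(M_1,\Tr)$ to the projection onto the invariant vectors. Fix $\lambda$, and form the corresponding convex combinations of the maps $\alpha_g\circ\phi_\lambda\circ\alpha_g^{-1}$. Let $\phi_\lambda'$ be a point-$w^*$ cluster point of these. It is completely positive, subunital, $N$-bimodular and subtracial, hence normal. Its operator $T_\lambda'$ is a $w^*$-cluster point of $(\beta_j(T_{\phi_\lambda}))_j$. We check three properties.

First, $T_\lambda'$ is invariant. For each projection $p\in\T$, the net $\beta_j(T_{\phi_\lambda})p=\beta_j(T_{\phi_\lambda}p)$ converges in $L^2(M_1,\Tr)$ to an invariant vector. So $T_\lambda'p$ is invariant. These projections have supremum $1$, and therefore $\phi_\lambda'$ commutes with $\alpha$.

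Second, $T_\lambda'\in\mathcal J$. Given $\varepsilon>0$, write $T_{\phi_\lambda}=T_1+T_2$ with $\Tr(T_1^*T_1)<\infty$ and $\|T_2\|\leqslant\varepsilon$. Both bounds pass to the $w^*$-closed convex hulls of the orbits. So $T_\lambda'$ has a decomposition of the same kind.

Third, $T_\lambda'\to1$ strongly. For each projection $p\in\T$,
\[\|(T_\lambda'-1)p\|_{2,\Tr}\leqslant\|(T_{\phi_\lambda}-1)p\|_{2,\Tr}\longrightarrow0.\]
The claim follows because the $T_\lambda'$ are contractions and $f=1$.

Since $\phi_\lambda'$ commutes with $\alpha$, the map $\phi_\lambda'\otimes\mathrm{id}$ on $M\overline\otimes\mathbf B(\ell^2(G))$ restricts to a map $\Phi_\lambda$ on $A$ with $\Phi_\lambda(xu_g)=\phi_\lambda'(x)u_g$. It is normal, completely positive, subtracial and $B$-bimodular. Its operator is $T_\lambda'\otimes1$, the image of $T_\lambda'$ under the trace-preserving embedding $M_1\subseteq\langle A,e_B\rangle$. So $(\Phi_\lambda)$ witnesses property H for $B\subseteq A$.
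\end{proof}

\end{document}
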